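\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Nt}{\mathrm{N}}
\newcommand{\Bif}{\mathrm{B}}
\newcommand{\Lg}{\mathrm{L}}
\newcommand{\FI}{\mathscr{F}_{\mathrm{I}}}

\title[Bifurcation values via logarithmic gradients]
{Bifurcation values of rational functions via logarithmic gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Saito and Takeuchi bounded the bifurcation set of a
non-degenerate rational function by means of its Newton polytope.
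We give a short elementary proof of their theorem. It rests on one
lower bound for the logarithmic gradient, which keeps the gradient
flow away from infinity and from the poles at the same time.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial function $f\colon\CC^n\to\CC$ ($n\geq 2$) is a
$C^\infty$ locally trivial fibration away from finitely many values,
which form its bifurcation set $\Bif_f$. As $f$ is not proper,
$\Bif_f$ may be larger than the set $f(\Sing f)$ of critical values.
For Newton non-degenerate polynomials, N\'emethi and Zaharia \cite{NZ}
bounded the difference in terms of the faces of the Newton polytope.
See \cite{CDTT} and \cite{Ng} for extensions to polynomial maps, and
\cite{NPP} for polynomials on algebraic sets.

Here we consider a rational function
\[
f=\frac{P}{Q}\colon X:=\CC^n\setminus Q^{-1}(0)\longrightarrow\CC,
\]
where $P,Q\in\CC[z_1,\dots,z_n]$ are non-zero and coprime. The
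topology of such functions has been studied since the work of
Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}; see \cite{Tak}
for recent results. Let $\Nt(f)=\Nt(P)+\Nt(Q)$ be the Minkowski sum of
the Newton polytopes of $P$ and $Q$. Each face $\gamma$ of $\Nt(f)$
gives a rational function $f_\gamma$ on the torus $T=(\CC^*)^n$. The
role of the bad faces of \cite{NZ} is played by the set $\FI$ of faces
of type~I (Definition~\ref{types}). Our aim is a simple proof of the
following theorem.

\begin{thm}[{Nguyen, Saito and Takeuchi \cite[Theorem 1.1]{NST}}]\label{main}
Let $f=P/Q$ be non-degenerate (Definition~\ref{nondeg}), and let
$P^{-1}(0)\cup Q^{-1}(0)$ have normal crossings near
$P^{-1}(0)\cap Q^{-1}(0)$. Then
\[
\Bif_f\subset f(\Sing f)\cup\{0\}\cup
\Bigl(\bigcup_{\gamma\in\FI}f_\gamma(\Sing f_\gamma)\Bigr).
\]
\end{thm}

The proof in \cite{NST}, which is the only one we know of, refines the
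method of \cite{NZ}. It shows that the fibers are transversal to large
spheres, by the curve selection lemma at infinity and a comparison of
orders along the curve. It then uses Whitney stratifications and a
resolution of the indeterminacy of $f$ to construct a flow which is
tangent to the spheres and avoids the poles.

We do not ask for tangency to spheres, and none of these tools is then
needed. Put
$\theta g=(z_1\partial g/\partial z_1,\dots,z_n\partial g/\partial z_n)$.
If $s_0$ lies outside the right hand side in Theorem~\ref{main}, we
show that
\begin{equation}\label{intro}
\|\theta f\|\geq\varepsilon\max\Bigl\{1,\frac{\|\theta Q\|}{|Q|}\Bigr\}
\qquad\text{for $\|z\|$ large and $f(z)$ close to $s_0$.}
\end{equation}
Since monomials are eigenvectors of the operators
$z_j\partial/\partial z_j$, this follows by passing to a convergent
subsequence. The first term of the maximum prevents the logarithmic
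gradient flow from escaping to infinity, and the second prevents it
from reaching $Q^{-1}(0)$. Only a compact part of
$P^{-1}(0)\cap Q^{-1}(0)$ is left, and there we use a vector field
$\zeta_1\partial/\partial\zeta_1$ in normal crossing coordinates.

The ingredients have classical origins. Obtaining triviality from a
lower bound for the gradient is the idea behind tameness and
Malgrange's condition; see \cite{Br}, \cite{Pa} and, for complete
Finsler metrics, \cite{Ra}. The derivatives
$z_j\partial g/\partial z_j$ are basic to Kouchnirenko's work
\cite{Ko}, and estimates adapted to the Newton polytope are used to
trivialize families of germs in \cite{DG} and \cite{Yo}. Deducing an
inequality at infinity from conditions on the faces goes back to
Mikhailov and Gindikin (see \cite[Lemma 3.4]{PP}). What we add is the
form \eqref{intro} of the estimate, with its term $\|\theta Q\|/|Q|$,
and the resulting proof. No result of the papers cited is used below.

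\section{Preliminary notions and lemmas}

By definition, a value $s_0\in\CC$ lies outside $\Bif_f$ if
$f\colon f^{-1}(D)\to D$ is a $C^\infty$ trivial fibration for some
open neighborhood $D$ of $s_0$. The normal crossing assumption means
that near each point of $P^{-1}(0)\cap Q^{-1}(0)$ the set $\{PQ=0\}$
is a union of coordinate hyperplanes, for suitable holomorphic
coordinates $\zeta$ centered there. Equivalently, each of $P$ and $Q$
is a unit times a monomial in $\zeta$. Multiple components are allowed.

For a non-zero polynomial $g=\sum_\alpha a_\alpha z^\alpha$, the Newton
polytope $\Nt(g)$ is the convex hull of
$\supp g=\{\alpha\mid a_\alpha\neq0\}$. For $u\in\RR^n$ put
$d_g^u=\min_{\alpha\in\Nt(g)}\langle u,\alpha\rangle$. The face of a
polytope \emph{supported} by $u$ is the set on which
$\langle u,\cdot\rangle$ is minimal. If $u$ supports the face $\gamma$
of $\Nt(f)$, then $\gamma=\gamma(P)+\gamma(Q)$, where $\gamma(P)$ and
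$\gamma(Q)$ are the faces of $\Nt(P)$ and $\Nt(Q)$ supported by $u$.
They depend only on $\gamma$. Let $P_\gamma$ and $Q_\gamma$ be the sums
of the terms of $P$ and $Q$ with exponents in $\gamma(P)$ and
$\gamma(Q)$ respectively, and put
\[
f_\gamma=P_\gamma/Q_\gamma\colon T\setminus Q_\gamma^{-1}(0)\longrightarrow\CC .
\]
We count $\Nt(f)$ as a face of itself. For this face $f_\gamma$ is a
restriction of $f$, so it adds no new value in Theorem~\ref{main}. The
next two definitions are those of \cite{NST}.

\begin{defi}\label{types}
Let $\gamma$ be a face of $\Nt(f)$ supported by some
$u\in\RR^n\setminus\RR^n_{\geq0}$. It is of \emph{type~I} if
$d_P^u=d_Q^u$ for every such $u$, or equivalently if the affine span of
$\gamma(P)-\gamma(Q)$ contains the origin. Otherwise it is of
\emph{type~II}.
\end{defi}

\begin{defi}\label{nondeg}
The function $f$ is \emph{non-degenerate} if the following hold for
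all $w\in T$.
\begin{enumerate}
\item[(N1)] If $\gamma$ is of type~II and exactly one of $P_\gamma$,
$Q_\gamma$ vanishes at $w$, then the differential of that polynomial is
non-zero at $w$.
\item[(N2)] If $\gamma$ is of type~I or II and
$P_\gamma(w)=Q_\gamma(w)=0$, then $dP_\gamma(w)$ and $dQ_\gamma(w)$ are
linearly independent.
\end{enumerate}
\end{defi}

For a holomorphic function $g$ we write
\[
\theta_jg=z_j\frac{\partial g}{\partial z_j},\qquad
\theta g=(\theta_1g,\dots,\theta_ng),\qquad
Jg=(g,\theta_1g,\dots,\theta_ng).
\]
On $T$, the differentials in (N1) and (N2) may be replaced by
$\theta P_\gamma$ and $\theta Q_\gamma$. The quotient rule reads
\begin{equation}\label{quot}
JP-f\,JQ=(0,\;Q\,\theta f)\qquad\text{on }X,
\end{equation}
and likewise for $f_\gamma$. All norms below are the standard Hermitian
ones.

\begin{defi}\label{defL}
Consider the continuous function
\[
\mu=\frac{|Q|\,\|\theta f\|}{\|JQ\|}=\frac{\|JP-f\,JQ\|}{\|JQ\|}
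\]
on $X$. Let $\Lg_f$ be the set of $s_0\in\CC$ for which some sequence
$z^k\in X$ satisfies
\[
\|z^k\|\to\infty,\qquad f(z^k)\to s_0,\qquad \mu(z^k)\to0 .
\]
\end{defi}

We first express non-degeneracy in terms of $J$. Euler's identity is
used as in \cite[Lemma 2.8]{NST}.

\begin{lem}\label{jets}
Let $f$ be non-degenerate and $w\in T$.
\begin{enumerate}
\item[(i)] If $\gamma$ is of type~I and
$JP_\gamma(w)=s\,JQ_\gamma(w)$, then $s\in f_\gamma(\Sing f_\gamma)$.
\item[(ii)] If $\gamma$ is of type~II, then $JP_\gamma(w)$ and
$JQ_\gamma(w)$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (N2) we have $Q_\gamma(w)\neq0$. Hence $f_\gamma(w)=s$, and
\eqref{quot} gives $\theta f_\gamma(w)=0$.

(ii) Both vectors are non-zero by (N1) and (N2). Suppose that
$JP_\gamma(w)=s\,JQ_\gamma(w)$ with $s\neq0$, and take $u$ supporting
$\gamma$ with $d_P^u\neq d_Q^u$. Euler's identity gives
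\[
d_P^uP_\gamma(w)=\sum_ju_j\theta_jP_\gamma(w)
=s\sum_ju_j\theta_jQ_\gamma(w)=s\,d_Q^uQ_\gamma(w)=d_Q^uP_\gamma(w).
\]
Thus $P_\gamma(w)=Q_\gamma(w)=0$, and (N2) is violated.
\end{proof}

The second lemma is an elementary form of the well-known compactness of
the toric variety of a polytope (cf.\ \cite{Fu}).

\begin{lem}\label{limit}
Let $z^k\in T$ and $\|z^k\|\to\infty$. After passing to a subsequence,
there are a point $w\in T$ and vectors
$u^k\in\RR^n\setminus\RR^n_{\geq0}$, all supporting the same face
$\gamma$ of $\Nt(f)$, such that
\[
\exp(d_g^{u^k})\,Jg(z^k)\longrightarrow Jg_\gamma(w)
\qquad\text{for }g=P,Q.
\]
\end{lem}

\begin{proof}
Put $x^k=(-\log|z_1^k|,\dots,-\log|z_n^k|)$, and let $E$ be the finite
set of differences of elements of $\supp P\cup\supp Q$. We may assume
that each $z_j^k/|z_j^k|$ converges, and that
$\langle x^k,\beta\rangle$ has a limit in $[-\infty,+\infty]$ for each
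$\beta\in E$. Let $V\subset\RR^n$ be spanned by those $\beta\in E$ for
which this limit is finite, and write
\[
x^k=y^k+u^k,\qquad y^k\in V,\quad u^k\in V^\perp .
\]
Then $y^k$ converges, because its inner products with a spanning set of
$V$ do. This has two consequences.

First, the points $w^k$ with coordinates $w_j^k=\exp(u_j^k)z_j^k$
converge to some $w\in T$, since $|w_j^k|=\exp(-y_j^k)$. As
$\|z^k\|\to\infty$, it follows that $u^k\notin\RR^n_{\geq0}$ for large
$k$.

Second, for $\beta\in E$ the sequence $\langle u^k,\beta\rangle$ is
identically zero, or tends to $+\infty$, or tends to $-\infty$. Its
sign is therefore eventually constant. So, after discarding finitely
many terms, all $u^k$ support the same faces of $\Nt(P)$ and $\Nt(Q)$,
and hence the same face $\gamma$ of $\Nt(f)$.

Now let $g=\sum a_\alpha z^\alpha$ be $P$ or $Q$, and fix
$\alpha_0\in\supp g_\gamma$. Since
$J(z^\alpha)=z^\alpha\cdot(1,\alpha)$,
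\[
\exp(d_g^{u^k})\,Jg(z^k)=\sum_{\alpha\in\supp g}
e^{-\langle u^k,\alpha-\alpha_0\rangle}\,a_\alpha(w^k)^\alpha\cdot(1,\alpha).
\]
The exponential factor in the sum equals $1$ if $\alpha\in\gamma(g)$,
and tends to $0$ otherwise.
\end{proof}

\section{Main theorems}

\begin{thm}\label{fib}
If $P^{-1}(0)\cup Q^{-1}(0)$ has normal crossings near
$P^{-1}(0)\cap Q^{-1}(0)$, then
\[
\Bif_f\subset f(\Sing f)\cup\{0\}\cup\Lg_f .
\]
\end{thm}

\begin{proof}
Let $s_0$ lie outside the right hand side. Since $s_0\notin\Lg_f$,
there is $\varepsilon\in(0,|s_0|/2)$ such that $\mu\geq\varepsilon$ on
$U_0\cap Y$, where
\[
U_0=\{z\in\CC^n\mid\|z\|>1/\varepsilon\},\qquad
Y=\{z\in X\mid|f(z)-s_0|<\varepsilon\}.
\]
In particular \eqref{intro} holds on $U_0\cap Y$. Call a $C^\infty$ map
$v$ from an open subset of $Y$ to $\CC^n$ a \emph{controlled field} if,
for some constant $C$,
\begin{equation}\label{control}
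df(v)=1,\qquad\|v\|\leq C(1+\|z\|),\qquad|dQ(v)|\leq C|Q| .
\end{equation}
We construct such a field on $U_0\cap Y$, and on $U\cap Y$ for a
neighborhood $U\subset\CC^n$ of each point $p$ of the compact set
\[
K=\{z\in\CC^n\setminus U_0\mid P(z)=s_0Q(z)\}.
\]

\smallskip
\noindent(\textbf{Case 1}) On $U_0\cap Y$ put
$v_j=z_j\,\overline{\theta_jf}/\|\theta f\|^2$. Then $df(v)=1$, and by
\eqref{intro}
\[
\|v\|\leq\frac{\|z\|}{\|\theta f\|}\leq\frac{\|z\|}{\varepsilon},\qquad
|dQ(v)|\leq\frac{\|\theta Q\|}{\|\theta f\|}\leq\frac{|Q|}{\varepsilon}.
\]

\smallskip
\noindent(\textbf{Case 2}) Let $p\in K$ and $Q(p)\neq0$. Then
$f(p)=s_0$, so some $\partial f/\partial z_j$ is non-zero at $p$. The
field $v=(\partial f/\partial z_j)^{-1}\partial/\partial z_j$ is
controlled near $p$.

\smallskip
\noindent(\textbf{Case 3}) Let $p\in K$ and $Q(p)=0$, so that $P(p)=0$.
Take coordinates $\zeta$ centered at $p$ in which $P$ and $Q$ are units
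times monomials. Some coordinate, say $\zeta_1$, divides $P$. It does
not divide $Q$, because the common zero set of two coprime polynomials
has codimension at least two. Hence
$\xi=\zeta_1\partial/\partial\zeta_1$ satisfies
\begin{equation}\label{xi}
dP(\xi)=aP,\qquad dQ(\xi)=bQ,\qquad a(p)\neq b(p)
\end{equation}
with $a$ and $b$ holomorphic near $p$. Indeed, $a(p)\geq1$ and $b(p)=0$
are the exponents of $\zeta_1$ in $P$ and $Q$. Thus $df(\xi)=(a-b)f$.
Now $\xi$, $b$ and $1/(a-b)$ are bounded on a small neighborhood $U$ of
$p$, and $|f|>|s_0|/2$ on $Y$. Therefore
\[
v=\frac{\xi}{(a-b)f}
\]
is controlled on $U\cap Y$.

\smallskip
Cover $K$ by finitely many of these neighborhoods $U_1,\dots,U_m$. On
the compact set $\CC^n\setminus(U_0\cup\dots\cup U_m)$ the function
$Q/(P-s_0Q)$ is bounded, and at its points in $X$ this function equals
$1/(f-s_0)$. So a small open disc $D$ centered at $s_0$ satisfies
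$f^{-1}(D)\subset(U_0\cup\dots\cup U_m)\cap Y$. The conditions
\eqref{control} are convex in $v$, so a partition of unity gives a
controlled field $v$ on all of $f^{-1}(D)$.

For $z\in f^{-1}(D)$ and $s\in D$, let $\varphi$ be the solution of
\[
\varphi'(t)=(s-f(z))\,v(\varphi(t)),\qquad\varphi(0)=z .
\]
As long as it exists and $0\leq t\leq1$, \eqref{control} shows that
$f(\varphi(t))=(1-t)f(z)+ts$, and that $\log(1+\|\varphi(t)\|^2)$ and
$\log|Q(\varphi(t))|$ have bounded derivatives. Hence $\varphi$ stays
in a compact subset of $f^{-1}(D)$, and so exists on $[0,1]$. The point
$\Phi_s(z)=\varphi(1)\in f^{-1}(s)$ depends smoothly on $(z,s)$, and
reversing time gives $\Phi_{f(z)}(\Phi_s(z))=z$. Consequently
\[
f^{-1}(s_0)\times D\longrightarrow f^{-1}(D),\qquad(z,s)\longmapsto\Phi_s(z)
\]
is a diffeomorphism over $D$, with inverse
$z\mapsto(\Phi_{s_0}(z),f(z))$. Thus $s_0\notin\Bif_f$.
\end{proof}

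\begin{thm}\label{est}
If $f$ is non-degenerate, then
\[
\Lg_f\subset\{0\}\cup
\Bigl(\bigcup_{\gamma\in\FI}f_\gamma(\Sing f_\gamma)\Bigr).
\]
\end{thm}

\begin{proof}
Let $s_0\in\Lg_f$, with a sequence $z^k$ as in Definition~\ref{defL}.
Since $f$ and $\mu$ are continuous and $T\cap X$ is dense in $X$, we may
take $z^k\in T$. By Lemma~\ref{limit} we may assume that
\[
A_k:=\exp(d_P^{u^k})JP(z^k)\to A:=JP_\gamma(w),\quad
B_k:=\exp(d_Q^{u^k})JQ(z^k)\to B:=JQ_\gamma(w),
\]
where $\gamma$ is of type~I or II. Put
$\lambda_k=\exp(d_Q^{u^k}-d_P^{u^k})$. Then
\[
\|\lambda_kA_k-f(z^k)B_k\|=\mu(z^k)\|B_k\|\to0,
\qquad\text{so}\qquad\lambda_kA_k\to s_0B .
\]
If $\gamma$ is of type~I, then $\lambda_k=1$. Hence $A=s_0B$, and
$s_0\in f_\gamma(\Sing f_\gamma)$ by Lemma~\ref{jets}\,(i).

If $\gamma$ is of type~II, then $A$ and $B$ are linearly independent by
Lemma~\ref{jets}\,(ii). In particular $\lambda_k$ converges to
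$\lambda=\|s_0B\|/\|A\|$, and $\lambda A=s_0B$ forces $\lambda=s_0=0$.
\end{proof}

Theorem~\ref{main} follows by inserting the inclusion of
Theorem~\ref{est} into that of Theorem~\ref{fib}.

\section{The value zero and examples}

In general $\{0\}$ is needed in Theorem~\ref{main}, as $f=1/z_1$ shows.
In \cite{NST} it is removed under the condition
\begin{equation}\tag{$*$}
d_Q^u\geq d_P^u\qquad\text{for all }u\in\RR^n\setminus\RR^n_{\geq0}.
\end{equation}
This refinement also follows from the proofs above.

\begin{thm}[{\cite[Theorem 3.4]{NST}}]
If $f$ satisfies $(*)$ and the assumptions of Theorem~\ref{main}, then
\[
\Bif_f\subset f(\Sing f)\cup
\Bigl(\bigcup_{\gamma\in\FI}f_\gamma(\Sing f_\gamma)\Bigr).
\]
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{est}, condition $(*)$ gives
$\lambda_k\geq1$. So $\gamma$ cannot be of type~II, and $\{0\}$ may be
omitted from that theorem.

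It remains to carry out the proof of Theorem~\ref{fib} when
$s_0=0\notin f(\Sing f)\cup\Lg_f$. We drop the requirement
$\varepsilon<|s_0|/2$, which was used only in Case~3. In that case,
consider a point near $p$ at which exactly those $\zeta_j$ that divide
$P$ vanish. It lies in $f^{-1}(0)$, and it would be a critical point of
$f$ if the monomial of $P$ had degree at least two. Hence $P=h\zeta_1$
with a unit $h$, and the field of Case~3 is
\[
v=\frac{Q}{(a-b)h}\,\frac{\partial}{\partial\zeta_1}.
\]
It is holomorphic near $p$ and divisible by $Q$, and $df(v)=1$ extends
to $f^{-1}(0)$ by continuity. So $v$ is controlled, and the rest of the
proof is unchanged.
\end{proof}

\begin{rem}\label{weak}
In the proof of Theorem~\ref{main}, normal crossings served only to
produce $\xi$. The theorem therefore holds for every non-degenerate $f$
which admits, near each point $p\in P^{-1}(0)\cap Q^{-1}(0)$, a
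holomorphic vector field $\xi$ satisfying \eqref{xi}. For instance, it
is enough that $P$ and $Q$ be weighted homogeneous of different degrees,
for the same weights, in some coordinates centered at $p$.
\end{rem}

\begin{ex}
Let $f=(x^2+y^3)/x$. Its only point of indeterminacy is the origin,
where the normal crossing assumption fails. However, \eqref{xi} holds
for $\xi=3x\,\partial/\partial x+2y\,\partial/\partial y$, with $a=6$
and $b=3$. The function $f$ is non-degenerate and has no critical
points. There is no face of type~I, since the line through $(1,0)$ and
$(-1,3)$ misses the origin. Remark~\ref{weak} gives
$\Bif_f\subset\{0\}$. Equality holds, because $f^{-1}(0)\simeq\CC^*$,
whereas the other fibers have genus one.
\end{ex}

\end{document}
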